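\documentclass[10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\O{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\Qp{\mathbb{Q}_p}
\def\Hb{\mathbb{H}}
\def\Ht{\widetilde{\mathbb{H}}}
\def\LL{\mathcal{L}}
\def\XX{\mathcal{X}}
\def\MLT{\mathcal{M}^{\mathcal{LT}}_\infty}
\def\MDr{\mathcal{M}^{\mathcal{D}r}_\infty}
\def\GL{\mathrm{GL}}
\def\Lie{\operatorname{Lie}}
\def\Fil{\operatorname{Fil}}
\def\haut{\operatorname{ht}}
\def\qlog{\operatorname{qlog}}

\begin{document}

\title[The two towers through logarithms]{The points of the Lubin--Tate and Drinfeld towers, compared through logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the Faltings--Fargues bijection between the points of the Lubin--Tate and Drinfeld towers over any complete valued field of rank one. The formal modules involved are constructed by writing down their logarithms, and two dimension counts take the place of $p$-adic Hodge theory.

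\smallskip\noindent
{\sc R\'esum\'e.} Nous red\'emontrons de fa\c{c}on \'el\'ementaire la bijection de Faltings--Fargues. Des logarithmes explicites fournissent les modules formels, et deux calculs de dimension remplacent la th\'eorie de Hodge $p$-adique.
\end{abstract}

\maketitle

\section*{Introduction}

Our purpose is to prove, by manipulating power series, that the Lubin--Tate and Drinfeld towers have the same points. Let $F|\Qp$ be finite and let $D$ be the division algebra of invariant $1/n$ over $F$. The statement is that, for every complete valued field $K|\breve F$ of rank one, there is a bijection $\MLT(K)\simeq\MDr(K)$, natural in $K$ and compatible with $\GL_n(F)\times D^\times$. It goes back to Faltings \cite{Fal}, and in this form it is the main result of Fargues \cite{Far}.

The proof in \cite{Far} rests on four substantial results: Grothendieck--Messing theory for $\O_F$-modules, the surjectivity of the Gross--Hopkins period map \cite{GH}, Drinfeld's representability theorem \cite{Dr}, and the Hodge--Tate sequence over non-discretely valued fields. Scholze and Weinstein \cite{SW} proved a much more general duality (see also \cite{Berk}). Their last step is very short, but it comes after Dieudonn\'e theory over semiperfect rings, the classification of $p$-divisible groups over $\O_C$, and the theory of vector bundles on the Fargues--Fontaine curve. Vanhaecke's recent proof of Drinfeld's theorem \cite{Va} also goes through that classification. The proof below uses none of these results.

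Here is how it goes. Let $\Hb$ be the standard formal module of dimension $1$ and height $n$. A point $x$ of its universal cover $\Ht(K)$ is a system $(x^{q^k})_{k\in\Z}$ of $q$-power roots in the maximal ideal of $\O_K$, and the functions
$$
L_j(x)=\sum_{m\in\Z}\pi^{-m}x^{q^{nm+j}}
$$
are $F$-linear on $\Ht(K)$. For $x=(x_0,\dots,x_{n-1})\in\Ht(K)^n$ let $X(x)=(L_j(x_i))_{0\le i,j<n}$, with $i$ the row index, and put
$$
\XX(K)=\{\,x\in\Ht(K)^n\mid \text{the $x_i$ are $F$-linearly independent and }\det X(x)=0\,\}.
$$
We show that both towers are $\XX(K)$. The formal module on the Lubin--Tate side is built from a linear relation between the columns of $X(x)$, and the one on the Drinfeld side from a relation between the rows:
$$
\xymatrix@C=22mm{
\MLT(K)\ar[r]^{\sim}\ar[d] & \XX(K)\ar[ld]^{\ker X}\ar[rd]_{\ker{}^tX} & \MDr(K)\ar[l]_{\sim}\ar[d]\\
\mathbb{P}^{n-1}(K) && \Omega(K).
}
$$

There are two points. First, a suitable truncation of a combination of the two-sided series $L_j$ is already the logarithm of an integral formal module (Section \ref{s:constr}). This replaces the theorems of Gross--Hopkins and Drinfeld. Second, the height of that module is the dimension of the space of zeros of the combination. Comparing such dimensions gives the facts about $X(x)$ for which the Hodge--Tate sequence was needed (Lemma \ref{count}). The bijection is established in Section \ref{s:bij}. The last two sections treat the complements given in \cite{Far}, namely the exchange of periods and the comparison of heights.

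Several ideas are borrowed. The matrix $X$ and the passage from rows to columns are those of \cite{Fal,Far}. Describing a tower inside a power of the universal cover by a rank condition is the idea of \cite[Theorem D]{SW} and of \cite{We}; the series $L_j$ occur in this setting and in \cite{FF}. Section \ref{s:log} is a concrete form of the theory of quasi-logarithms (\cite{Ka2}, \cite{GH}), using Cartier's averaging over roots of unity. The integrality criterion of Section \ref{s:constr} is a variant of the congruences of Honda and Hazewinkel (\cite{Ho}, \cite{Ha}). The two normalisations made there correspond to the fundamental domain of \cite{GH} and to the critical indices of \cite{Dr}. Other explicit constructions of special formal modules are due to Genestier \cite{Ge} in equal characteristic and to Bartling \cite{Ba}, by displays, for $n=2$. What appears to be new is the construction of Proposition \ref{exDr}, in all dimensions $d\le n$, and its use in Lemma \ref{count}.

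\medskip
{\it Prerequisites: the basic facts on formal groups listed in Section \ref{s:not}. Crystals appear only in Section \ref{s:per}, to translate the result into the usual language.}

\medskip
{\it Warning: as in \cite{Far}, the result concerns points; the isomorphism of spaces is not discussed. The prime $p=2$ is allowed.}

\section{Notation for the two towers}\label{s:not}

Let $\O=\O_F$, with uniformiser $\pi$ and residue field $\mathbb F_q$. We take $n\ge2$, since for $n=1$ the two towers have the same definition. Let $K$ be an extension of $\breve F=\widehat{F^{nr}}$, complete for a real valuation $v$ with $v(\pi)=1$. Put $C=\widehat{\overline K}$ and let $\m$ be the maximal ideal of $\O_C$. Everything proved for $K$ applies to $C$.

For elements or power series over $C$, we write $A\equiv A' \bmod\gamma$ if the coefficients of $A-A'$ lie in $\gamma\O_C$. For series converging on $\m^d$, Cauchy's inequalities allow us to check such a congruence on the values at points of $\m^d$. A family is called \emph{free} if it is linearly independent over $F$.

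\subsection{Formal modules}\label{ss:facts}

By a formal module we mean a $\pi$-divisible formal $\O$-module over $\O_K$. Heights are relative to $\O$: an isogeny of degree $q^h$ has height $h$. Let $G$ be a formal module of dimension $d$ and height $h$, with chosen coordinates. We use the following standard facts (see \cite{Ha}, \cite[\S2]{Ta}, \cite[\S1.1]{Ka1} and \cite[\S3.1]{SW}).

\smallskip
(a) \emph{Logarithm.} The partial derivatives of $\log_G$ are integral. Hence $p^{-1}\log_G(pT)$ and its inverse $p^{-1}\exp_G(pT)$ are integral, and the kernel of $\log_G$ on $G(\m)$ is the torsion. Let $A\equiv A'\bmod\pi$ be points of $\m^d$, or integral series without constant term. Then the coefficients of $\log_GA-\log_GA'=\log_G(A-_GA')$ are bounded by $B=\max_{r\ge1}|\pi^r/r|$.

\smallskip
(b) \emph{Rigidity.} For $0\ne\varpi\in\m$, reduction modulo $\varpi$ means base change to $\O_K/(\O_K\cap\varpi\O_C)$. It is faithful, and the space $\mathrm{Hom}(G\bmod\varpi,\,G'\bmod\varpi)[1/p]$ does not depend on $\varpi$. We write its elements as $\rho:G\dashrightarrow G'$.

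\smallskip
(c) \emph{Universal cover.} Let $\widetilde G(K)=\varprojlim_{[\pi]}G(\m\cap K)$. It is an $F$-vector space, with elements $y=(y^{(m)})_{m\ge0}$. It is unchanged by reduction modulo $\varpi$, so it is functorial for the arrows $\dashrightarrow$. If $\rho$ is a morphism modulo $\varpi$ and $\hat\rho$ is a series without constant term lifting it, then
\begin{equation}\label{lim}
(\rho y)^{(0)}=\lim_m\,[\pi^m]\hat\rho(y^{(m)})\equiv\hat\rho(y^{(0)})\mod\varpi .
\end{equation}
The limit is unchanged if the $y^{(m)}$ are modified modulo $\pi$. The map $y\mapsto y^{(0)}$ from $\widetilde G(C)$ to $G(\m)$ is onto, and its kernel is the Tate module $TG\simeq\O^h$. Write $\log_Gy=\log_Gy^{(0)}$. By (a), the kernel of $\log_G$ on $\widetilde G(C)$ is $VG=TG[1/p]$, of dimension $h$.

\smallskip
(d) \emph{Isogenies.} Every Galois-stable $\O$-lattice of $VG$ is the Tate module of a formal module quasi-isogenous to $G$ over $\O_K$. Indeed, one divides by the flat closure of a finite subgroup of the generic fibre, and this closure is finite free because $\O_K$ is a valuation ring. An element of $\mathrm{Hom}_{\O_K}(G,G')[1/p]$ sending $TG$ into $TG'$ is a morphism, because a morphism killing the generic fibre of $G[\pi^N]$ kills $G[\pi^N]$.

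\subsection{Coordinates on the universal cover}

Let $\Hb$ be the formal module with logarithm $\sum_{m\ge0}\pi^{-m}T^{q^{nm}}$ (\cite{Ha}, \cite{GH}). It satisfies $[\pi](T)\equiv T^{q^n}\bmod\pi$. Its reduction is the unique formal module of dimension $1$ and height $n$ over $\overline{\mathbb F}_q$. The endomorphism ring $\O_D$ of this reduction is generated over $\O$ by $\Pi:T\mapsto T^q$ and by the maps $T\mapsto\zeta T$, $\zeta\in\mu_{q^n-1}$.

For $x\in\Ht(K)$ put
$$
x^\sharp=\lim_m\,(x^{(m)})^{q^{nm}},\qquad x^{q^k}=(\Pi^kx)^\sharp\quad(k\in\Z).
$$
The $x^{q^k}$ form a compatible system of $q$-power roots, and every such system in $\m\cap K$ comes from a unique $x$. We have $x^{q^{-nm}}\equiv x^{(m)}\bmod\pi$. So \eqref{lim} gives
$$
L_j(x):=\log_\Hb(\Pi^jx)=\sum_{m\in\Z}\pi^{-m}x^{q^{nm+j}}\qquad(j\in\Z).
$$
These functions are $F$-linear and satisfy
\begin{equation}\label{Lj}
L_j\circ\Pi=L_{j+1},\qquad L_{j+n}=\pi L_j,\qquad L_j\circ\zeta=\zeta^{q^j}L_j .
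\end{equation}
By (a) and (c), each $L_j$ maps $\Ht(C)$ onto $C$. In particular $\Ht(C)$ has infinite dimension over $F$. The functions $L_0,\dots,L_{n-1}$ belong to distinct characters of $\mu_{q^n-1}$, so they are linearly independent over $C$.

\subsection{The points of the towers}\label{ss:towers}

The set $\MLT(K)$ consists of the isomorphism classes of triples $(H,\rho,\eta)$, where $H$ is a formal module of dimension $1$, $\rho:\Hb\dashrightarrow H$ is a quasi-isogeny, and $\eta:\O^n\to TH$ is an isomorphism with values in $\widetilde H(K)$. The last condition says that Galois acts trivially on $TH$.

A formal module $G$ with an action of $\O_D$ is \emph{special} if $\Lie G\otimes K$ is the sum of the $n$ characters $\zeta\mapsto\zeta^{q^j}$ of $\mu_{q^n-1}$. Let $D$ act diagonally on $\Hb^n$; this action commutes with that of $\GL_n(F)$. The set $\MDr(K)$ consists of the isomorphism classes of triples $(G,\rho,\eta)$, where $G$ is special, $\rho:\Hb^n\dashrightarrow G$ is an $\O_D$-linear quasi-isogeny, and $\eta:\O_D\to TG$ is an $\O_D$-linear isomorphism with values in $\widetilde G(K)$. In \cite{Far} one fixes a special module $\mathbb G$ over $\overline{\mathbb F}_q$ and an $\O_D$-linear quasi-isogeny $\Delta$ from $\Hb^n$ to $\mathbb G$. The rigidification used there is our $\rho\Delta^{-1}$.

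An element $(g,\delta)\in\GL_n(F)\times D^\times$ replaces $(\rho,\eta)$ by $(\rho\delta^{-1},\eta g)$ on the first tower, and by $(\rho g^{-1},\,a\mapsto\eta(a\delta^{-1}))$ on the second. When this moves the image of $\eta$, the formal module is changed according to (d).

\section{Description of a deformation in terms of its logarithm}\label{s:log}

\begin{lemm}\label{period}
Let $G$ be a formal module and $\rho:\Hb\dashrightarrow G$. Then $\log_G\circ\rho=\sum_{j=0}^{n-1}\lambda_jL_j$ on $\Ht(C)$, for some $\lambda_j\in\Lie G\otimes K$.
\end{lemm}

\begin{proof}
We may assume that $\rho$ is a morphism modulo $\pi$. Let $\phi=\log_G\circ\hat\rho=\sum_ra_rT^r$. For a prime $l\neq p$, the sum in $\Hb$ of the $\omega T$, $\omega\in\mu_l$, is zero, as its logarithm shows. Hence, by (a), the series
$$
\sum_{\omega\in\mu_l}\phi(\omega T),\qquad \phi(\zeta T)-\zeta\phi(T)\quad(\zeta\in\mu_{q-1}),\qquad \phi(T^{q^n})-\pi\phi(T)
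$$
have coefficients bounded by $B$. The first two give $|a_r|\le B$ unless $r$ is a power of $q$. The third shows that $\pi^ma_{q^{nm+j}}$ tends to a limit $\lambda_j$, and that $|a_{q^{nm+j}}-\pi^{-m}\lambda_j|\le B$. So $\phi-\sum_{j<n}\lambda_j\log_\Hb(T^{q^j})$ has bounded coefficients. The lemma follows, since $\log_G(\rho x)=\lim\pi^m\phi(x^{q^{-nm}})$ by \eqref{lim}.
\end{proof}

\begin{lemm}\label{lift}
Let $\alpha:G\dashrightarrow G'$. Suppose that $\alpha(TG)\subset TG'$, and that $\log_{G'}\circ\alpha=u\circ\log_G$ on $\widetilde G(C)$ for a $K$-linear map $u$. Then $\alpha$ comes from a unique morphism over $\O_K$.
\end{lemm}

\begin{proof}
By (b) and (d) it is enough to lift $\pi^N\alpha$ for some $N$. So let $\alpha$ be a morphism modulo $\pi$, with a lift $\hat\alpha$. By \eqref{lim} and (a), the series $\beta=\log_{G'}\circ\hat\alpha-u\circ\log_G$ is bounded on $G(\m)$, so its coefficients are bounded. Multiplying again by a power of $\pi$, we may assume $\beta\equiv0\bmod p$. Then $\hat\alpha-_{G'}\exp_{G'}\beta$ is an integral lift of $\alpha$. Its logarithm is $u\circ\log_G$, so it is a morphism.
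\end{proof}

\section{Construction of formal modules with a given logarithm}\label{s:constr}

Let $\LL:\Ht(C)^d\to C^d$ be $F$-linear. We say that a quasi-isogeny $\rho:\Hb^d\dashrightarrow G$ \emph{realises} $\LL$ if $\log_G\circ\rho=\LL$ in some basis of $\Lie G\otimes K$. In that case, by (c),
\begin{equation}\label{dim}
\ker\LL=\rho^{-1}(VG)\quad\text{has dimension $nd$ over $F$.}
\end{equation}

\subsection{An integrality criterion}

Fix $\varpi\in\m$ dividing $\pi$. We say that a series $S(T)$ has \emph{modulus} $\gamma$ if $S(T+\varpi Y)\equiv S(T)\bmod\gamma$. All the estimates below come from the binomial formula: for $A,A'$ integral and $\varpi\mid\gamma$,
\begin{equation}\label{binom}
A\equiv A'\bmod\gamma\quad\Longrightarrow\quad A^q\equiv A'^q\bmod\varpi\gamma .
\end{equation}
For instance $T^{q^k}$ has modulus $\varpi^{k+1}$.

\begin{prop}\label{crit}
Let $f=(f_0,\dots,f_{d-1})$, where $f_j=U_j^{q^j}+\sum_{i>j}c_{ji}U_i^{q^j}\in\O_K[U_0,\dots,U_{d-1}]$. Let $\ell\in K[[T_0,\dots,T_{d-1}]]^d$ converge on $\m^d$, with no constant term and with linear part in $\GL_d(\O_K)$. Suppose that
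\begin{enumerate}
\item[(i)] $\ell$ has modulus $\varpi$;
\item[(ii)] $\ell(f(x^\sharp))\equiv\LL(x)\bmod\varpi$ for all $x\in\Ht(C)^d$.
\end{enumerate}
Then $G(T,T')=\ell^{-1}(\ell(T)+\ell(T'))$ is a formal module over $\O_K$, and $f\bmod\varpi$ is an isogeny $\rho:\Hb^d\dashrightarrow G$, of height $d(d-1)/2$, which realises $\LL$.

If $a\in\O_D$ satisfies $\LL\circ a=u\circ\LL$ with $u\in M_d(K)$, then $a_G=\ell^{-1}\circ u\circ\ell$ is integral and $a_G\rho=\rho a$.
\end{prop}

\begin{proof}
By (i), the substitution $(T,Y)\mapsto\bigl(T,\varpi^{-1}(\ell(T+\varpi Y)-\ell(T))\bigr)$ is integral. Its linear part is invertible over $\O_C$, so it has an integral inverse. Consequently, if $A,A'$ are $d$-tuples of series without constant term and $A$ is integral, then $\ell(A')\equiv\ell(A)$ implies $A'\equiv A$ modulo $\varpi$.

The map $x\mapsto x^\sharp$ is onto $\m^d$ and is $\O_D$-linear modulo $\pi$. So (i), (ii) and the additivity of $\LL$ give
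$$
\ell(f(U))+\ell(f(U'))\equiv\ell(f(U+_\Hb U'))\mod\varpi ,
$$
first on points and then as series. Therefore $G(f(U),f(U'))\equiv f(U+_\Hb U')\bmod\varpi$, and the left side is integral. Now the $f_j$ are homogeneous and their reductions modulo $\m$ are algebraically independent. Thus substituting $f$ into a series preserves the supremum of the absolute values of its coefficients, and $G$ is integral.

In the same way, if $\hat a$ is a series lifting $a$, then $u\,\ell(f(U))\equiv\ell(f(\hat a(U)))$. So $a_G\circ f\equiv f\circ\hat a$ and $a_G$ is integral. Taking $a\in\O$ makes $G$ an $\O$-module, and $f$ an $\O$-linear map modulo $\varpi$. As $f$ is finite free of degree $q^{d(d-1)/2}$, it is an isogeny and $G$ is $\pi$-divisible. Finally, \eqref{lim} and (ii) give
$$
\ell\bigl((\rho x)^{(0)}\bigr)=\lim_m\pi^m\ell\bigl(f((\pi^{-m}x)^\sharp)\bigr)=\LL(x).\qedhere
$$
\end{proof}

\subsection{The Lubin--Tate side}

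\begin{prop}\label{exLT}
For $0\ne\lambda\in K^n$, the function $L_\lambda=\sum_{j=0}^{n-1}\lambda_jL_j$ is realised by some $\rho:\Hb\dashrightarrow H$.
\end{prop}

\begin{proof}
Write $L_\lambda(x)=\sum_{k\in\Z}\lambda_kx^{q^k}$, with $\lambda_{k+n}=\lambda_k/\pi$. The sequence $v(\lambda_k)+k/n$ is periodic. Composing with a power of $\Pi$ shifts the indices, so after rescaling we may assume that $\lambda_0=1$ and $v(\lambda_k)\ge-k/n$ for all $k$. Apply Proposition \ref{crit} with
$$
\varpi=\pi^{1/n},\qquad f=U,\qquad \ell=\sum_{k\ge0}\lambda_kT^{q^k}.
$$
Condition (i) holds because $T^{q^k}$ has modulus $\varpi^{k+1}$. Condition (ii) holds because $\varpi\mid\lambda_k$ for $k<0$.
\end{proof}

\subsection{The Drinfeld side}

The case $d=n$ of the next statement produces the special modules. The case $d<n$ will serve in Lemma \ref{count}.

\begin{prop}\label{exDr}
Let $1\le d\le n$ and let $z=(z_0,\dots,z_{d-1})$ be a free family in $K$. The function
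$$
L^z(x_0,\dots,x_{d-1})=\Bigl(\sum_{i=0}^{d-1}z_iL_j(x_i)\Bigr)_{0\le j<d}
$$
is realised by some $\rho:\Hb^d\dashrightarrow G$. If $d=n$, then $G$ has a special action of $\O_D$ for which $\rho$ is linear.
\end{prop}

\begin{proof}
Put $s_k(U)=\sum_{i=0}^{d-1}z_iU_i^{q^k}$, so that the $j$-th component of $L^z$ is $\sum_{m\in\Z}\pi^{-m}s_{nm+j}$. We shall discard the terms with $m<0$ and write the others, approximately, as polynomials in a suitable $f$.

\smallskip
\emph{First step: normalising $z$.} Composing with $\GL_d(F)$, we may replace $z$ by any basis of $\sum Fz_i$. This normed space has an orthogonal basis \cite[Ch.~II, \S1]{Weil}, that is, one with $v(\sum a_iz_i)=\min v(a_iz_i)$ for all $a_i\in F$. Scale and order it so that, on setting $z_{i+d}=\pi z_i$, the sequence $(v(z_i))_{i\in\Z}$ is non-decreasing. Then shift the indices so that $v(z_{i+1}/z_i)$ is largest for $i=d-1$. We call such a $z$ \emph{normalised}, and we take $\varpi=z_d/z_{d-1}$. Thus $1/d\le v(\varpi)\le1$, and
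\begin{equation}\label{div}
z_i\mid z_k\mid\varpi^{k-i}z_i\quad(i\le k),\qquad\qquad \varpi z_j\mid z_d=\pi z_0\quad(j<d).
\end{equation}

\smallskip
\emph{Second step: the polynomials $f$.} Define $c_{ji}$, for $0\le j\le i<d$, by
$$
c_{0i}=z_i/z_0,\qquad \delta_j=c_{j,j+1}-c_{j,j+1}^q,\qquad c_{j+1,i}=(c_{ji}-c_{ji}^q)/\delta_j .
$$
Call the class of $c$ in $c\O_C/c\m$ its leading term. We claim that $c_{jj}=1$, that $v(c_{ji})=v(z_i/z_j)$, and that for fixed $j$ the $c_{ji}$ of any given valuation have $\mathbb F_q$-independent leading terms. For $j=0$ this follows from orthogonality. The map $c\mapsto c-c^q$ preserves leading terms of positive valuation, and on the residue field it is $\mathbb F_q$-linear with kernel $\mathbb F_qc_{jj}$. Hence $v(\delta_j)=v(z_{j+1}/z_j)$, and the claim passes to $j+1$.

Let $f_j=\sum_{i\ge j}c_{ji}U_i^{q^j}$. Put $Q_j=T_j^q+\delta_jT_{j+1}$ for $j<d-1$, and $Q_{d-1}=T_{d-1}^q$. The recursion gives
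\begin{equation}\label{Q}
f(U^q)\equiv Q(f(U))\mod\pi .
\end{equation}

\smallskip
\emph{Third step: the polynomials $S_k$.} For each $k\ge0$ we construct $S_k\in z_0\O_K[T]$ such that
\begin{equation}\label{Sk}
S_k\text{ has modulus }\varpi z_k,\qquad S_k(f(U))\equiv s_k(U)\mod\varpi z_k .
\end{equation}

For $k<d$ take $S_k=z_0\,(Q^{\circ k})_0$. Since $s_k(U)=z_0f_0(U^{q^k})$, the congruence holds modulo $\pi z_0$ by \eqref{Q}, which suffices by \eqref{div}. For $i+k<d$, the polynomial $(Q^{\circ k})_i$ has modulus $\varpi z_{i+k}/z_i$. This follows by induction on $k$ from \eqref{binom}, \eqref{div} and the formula
$$
(Q^{\circ(k+1)})_i=(Q^{\circ k})_i^q+\delta_i(Q^{\circ k})_{i+1}.
$$
So \eqref{Sk} holds. The linear part of $S_k$ is $z_0\delta_0\cdots\delta_{k-1}T_k$, which is a unit times $z_kT_k$.

For $k\ge d$, first define by descending induction on $i<d$
$$
P_i=T_i^{q^{d-1-i}}-\sum_{i<r<d}c_{ir}^{\,q^{d-1-i}}P_r ,
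\qquad\text{and put}\qquad S_k=\sum_{i=0}^{d-1}z_iP_i^{q^{k-d+1}} .
$$
The same induction shows that $P_i(f(U))\equiv U_i^{q^{d-1}}\bmod\pi$. It also shows that $P_i$ has modulus $z_d/z_i$: the first term has modulus $\varpi^{d-i}$, and the others have modulus $(z_r/z_i)(z_d/z_r)$. By \eqref{binom}, both assertions of \eqref{Sk} then hold with $z_d\varpi^{k-d+1}$ in place of $\varpi z_k$. This suffices by \eqref{div}. Here $S_k$ has order at least $q^{k-d+1}$ in $T$.

\smallskip
\emph{Fourth step: the logarithm.} For $0\le j<d$ set
$$
\LL_j=z_j^{-1}L^z_j,\qquad \ell_j=\sum_{m\ge0}\frac{S_{nm+j}}{\pi^mz_j}.
$$
By the third step, $\ell$ converges on $\m^d$ and its linear part is diagonal with unit entries. For $m\ge0$, the denominator $\pi^mz_j=z_{dm+j}$ divides $z_{nm+j}$. The terms of $\LL_j$ with $m<0$ are multiples of $\pi z_0/z_j$, hence of $\varpi$. So \eqref{Sk} gives conditions (i) and (ii) of Proposition \ref{crit}. Thus $\LL$ is realised, and so is $L^z$.

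If $d=n$, then \eqref{Lj} shows that $\LL\circ a=u_a\circ\LL$ for a representation $a\mapsto u_a$ of $D$ on $K^n$, with $u_\zeta=\mathrm{diag}(\zeta^{q^j})$. The last part of Proposition \ref{crit} gives the special action.
\end{proof}

\section{The bijection on $K$-points}\label{s:bij}

\subsection{Two dimension counts}

Recall that $X(x)=(L_j(x_i))_{0\le i,j<n}$. For a column $\lambda$, the equation $X(x)\lambda=0$ says that all the $x_i$ lie in $\ker L_\lambda$. For a row $z$ of length $n$, free or not, we write $L^z(x)=zX(x)$.

\begin{lemm}\label{count}
Let $0\ne x\in\Ht(K)^n$.
\begin{enumerate}
\item If $x$ is free, then $X(x)$ has rank at least $n-1$.
\item Let $0\ne z\in K^n$ satisfy $zX(x)=0$. Then $x$ is free if and only if $z$ is free.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Choose $x_n\in\Ht(C)$ outside $\sum_{i<n}Fx_i$. If the rank were at most $n-2$, some non-zero $\lambda\in C^n$ would satisfy $L_\lambda(x_i)=0$ for all $0\le i\le n$. But $\ker L_\lambda$ has dimension $n$, by Proposition \ref{exLT} and \eqref{dim}.

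(2) Suppose that one of the two families is free. Then the tensor $\sum z_i\otimes x_i\in K\otimes_F\Ht(K)$ is non-zero. Let $d$ be its rank, and write it as $\sum_{i<d}z_i'\otimes x'_i$ with $z'$ and $x'$ free. We have $\sum_i z'_iL_j(x_i')=0$ for all $j\in\Z$, and by \eqref{Lj} the solutions of this system are stable under $D$. So $\ker L^{z'}$ contains $Dx'$, which has dimension $n^2$. But $\ker L^{z'}$ has dimension $nd$, by Proposition \ref{exDr} and \eqref{dim}. Hence $d=n$, and both $z$ and $x$ are free.
\end{proof}

\subsection{Statement}

Recall that $\XX(K)$ is the set of free $x\in\Ht(K)^n$ with $\det X(x)=0$. By the lemma, such an $x$ determines a non-zero column $\lambda\in K^n$ and a non-zero row $z\in K^n$, each unique up to $K^\times$, with
$$
X(x)\lambda=0,\qquad zX(x)=0 .
$$
Moreover $z$ is free. Let $(e_i)$ be the canonical basis of $\O^n$.

\begin{theo}\label{main}
The maps $(H,\rho,\eta)\mapsto(\rho^{-1}\eta(e_i))_i$ and $(G,\rho,\eta)\mapsto\rho^{-1}\eta(1)$ are bijections
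$$
\MLT(K)\xrightarrow{\ \sim\ }\XX(K)\xleftarrow{\ \sim\ }\MDr(K).
$$
The resulting bijection between the towers commutes with extension of $K$. It carries the action of $(g,\delta)\in\GL_n(F)\times D^\times$ on $\MLT(K)$ to that of $({}^tg,\delta^{-1})$ on $\MDr(K)$.
\end{theo}

The proof occupies the next three subsections.

\subsection{The map $\MLT(K)\to\XX(K)$}

Let $x$ come from $(H,\rho,\eta)$; it is clearly free. By Lemma \ref{period}, $\log_H\circ\rho=L_\lambda$ for some $\lambda\ne0$. This function kills the $x_i$, so $X(x)\lambda=0$ and $x\in\XX(K)$.

Suppose that $(H',\rho',\eta')$ gives the same $x$. Then it gives the same $\lambda$ up to a scalar, and $\rho'\rho^{-1}$ carries $\eta$ to $\eta'$. By Lemma \ref{lift}, $\rho'\rho^{-1}$ and its inverse lift to $\O_K$. So the two triples are isomorphic.

Conversely, let $x\in\XX(K)$, and let $\rho:\Hb\dashrightarrow H$ realise $L_\lambda$ (Proposition \ref{exLT}). By \eqref{dim}, the $\rho x_i\in\widetilde H(K)$ form a basis of $VH$. By (d) we can change $H$ so that they form a basis of $TH$. This gives a triple mapping to $x$.

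\subsection{The map $\MDr(K)\to\XX(K)$}

Let $x$ come from $(G,\rho,\eta)$. Choose a non-zero linear form $e$ on $\Lie G\otimes K$ such that $e\circ\zeta=\zeta e$ for $\zeta\in\mu_{q^n-1}$. By Lemma \ref{period}, the function $y\mapsto e(\log_G\rho y)$ on $\Ht(C)^n$ is a $K$-linear combination of the $L_j(y_i)$. Comparing characters of $\mu_{q^n-1}$ shows that only $j=0$ occurs, so it is $\sum_iz_iL_0(y_i)$ for some $z\in K^n$. The forms $e\circ\Pi^j$, $0\le j<n$, are non-zero and belong to distinct characters. They are therefore coordinates on $\Lie G\otimes K$, and in these coordinates
$$
\log_G\circ\rho=L^z .
$$
The family $z$ is free. Indeed, a non-trivial relation $\sum a_iz_i=0$ over $F$ would give an embedding $t\mapsto(a_it)_i$ of $\Ht(C)$ into the finite-dimensional space $\ker L^z=\rho^{-1}(VG)$. Since $x\neq0$ and $zX(x)=0$, Lemma \ref{count}(2) shows that $x\in\XX(K)$.

Suppose that $(G',\rho',\eta')$ gives the same $x$. Then it gives the same $z$ up to a scalar, and $\rho'\rho^{-1}$ carries $\eta$ to $\eta'$. By Lemma \ref{lift}, $\rho'\rho^{-1}$ lifts to an isomorphism, which is $\O_D$-linear by (b).

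Conversely, let $x\in\XX(K)$. As $z$ is free, Proposition \ref{exDr} gives a special $G$ and an $\O_D$-linear $\rho$ realising $L^z$. By \eqref{dim}, $VG=D\cdot\rho x$, and this lies in $\widetilde G(K)$. By (d) we can change $G$ so that $TG=\O_D\cdot\rho x$. The ring $\O_D$ still acts, by (d), and $\Lie G\otimes K$ is unchanged, so $G$ remains special. This gives a triple mapping to $x$.

\subsection{Group actions and change of field}

View $x$ as a column. By the formulas of \S\ref{ss:towers}, the element $(g,\delta)$ acts on $\XX(K)$ by $x\mapsto{}^tg\,\delta x$ through the first tower, and by $x\mapsto g\,\delta^{-1}x$ through the second. The two maps of the theorem commute with isometric extensions $K\subset K'$ by their definition. This completes the proof of Theorem \ref{main}. \qed

\medskip
Identifying points which agree over a common extension, we obtain an equivariant bijection $|\MLT|\simeq|\MDr|$ between the sets of Berkovich points.

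\section{The matrix $X$ and the periods}\label{s:per}

An element of $\widetilde G(K)$ is the same as a quasi-morphism from $F/\O$ to $G$ modulo $p$. In the notation of \cite[\S9]{Far} we have $x=(\zeta_{H,i})_i$ on one side and $\Delta x=\zeta_G$ on the other. So Theorem \ref{main} gives the same bijection as \cite{Far}. Let us check that $\lambda$ and $z$ are the usual periods.

For $y\in\widetilde G(C)$, let $\qlog y$ be the image of $1$ under the map which $y$ induces on the rational Dieudonn\'e crystals relative to $\O$, evaluated on $\O_C$. This is functorial for the arrows $\dashrightarrow$. Its image in the Hodge quotient $\Lie G\otimes C$ is $\log_Gy$, and its restriction to $VG$ is the Hodge--Tate map (see \cite[\S3]{SW}; these are compatibilities between definitions, and no exactness is involved).

Let $N$ be the rational Dieudonn\'e module of $\Hb$, of dimension $n$ over $\breve F$. The independent functions $L_j=\log_\Hb\circ\Pi^j$, $0\le j<n$, are linear forms in $\qlog$. So they are the coordinates of $\qlog$ in a basis of $N$, and the rows of $X(x)$ are the $\qlog x_i$.

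The formulas $\log_H\circ\rho=L_\lambda$ and $\log_G\circ\rho=L^z$ now say that the Hodge filtration $\Fil_H\subset N_K$ is the hyperplane with equation $\lambda$, and that the component $\Fil_G\subset K^n$ of the Hodge filtration of $G$ at any of the $n$ characters is the hyperplane with equation $z$. As $z$ is free, $\Fil_G\in\Omega(K)$. As $X(x)$ has rank $n-1$, its rows span $\Fil_H$ and its columns span $\Fil_G$.

The Hodge--Tate map of $H$ is $K^n\to N_K$, $e_i\mapsto\qlog x_i$. Its kernel is the line $Kz$, the annihilator of $\Fil_G$. The Hodge--Tate map of $G$ is $a\mapsto(a\qlog x_i)_i$ on $D\otimes_FK=\mathrm{End}(N_K)$. Its kernel is the annihilator of $\Fil_H$. Thus the bijection exchanges the Hodge--Tate and Hodge--de Rham periods.

\section{Comparison of heights}\label{s:ht}

\begin{prop}\label{height}
If $(H,\rho_H,\eta_H)$ corresponds to $(G,\rho_G,\eta_G)$, then
$$
\haut\rho_G=n\haut\rho_H-\tfrac12n(n-1).
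$$
Hence $\haut(\rho_G\Delta^{-1})/n=\haut\rho_H$ when $\Delta$ is chosen of height $-\frac12n(n-1)$.
\end{prop}

\begin{proof}
For $y\in\Ht(C)$ put $v(y)=v(y^\sharp)$. Then $v(\Pi y)=qv(y)$. This function is ultrametric and $\O^\times$-invariant, as one sees modulo $\pi$ after applying a large power of $\Pi^{-1}$. For $x\in\XX(K)$ let
$$
I(x)=\int_{\O^n\setminus\pi\O^n}v\Bigl(\sum_ia_ix_i\Bigr)\,da,\qquad\mathrm{vol}(\O^n)=1 .
$$
The measure $v(\sum a_ix_i)\,da$ is invariant under $a\mapsto\pi a$, so we may integrate over any fundamental domain for $\pi^\Z$.

Replace $x$ by $\Pi^kgx$, with $g\in\GL_n(F)$, and put $r=k+v(\det g)$. This multiplies $I$ by $q^r$, and it lowers both $\haut\rho_H$ and $(\haut\rho_G)/n$ by $r$. So $q^{\haut\rho_H}I$ and $q^{(\haut\rho_G)/n}I$ are constant on each orbit of $\Pi^\Z\times\GL_n(F)$. We show that they equal $1$ and $q^{-(n-1)/2}$ respectively, which proves the proposition.

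We compute at points given by Proposition \ref{crit}. There $[\pi^m]\circ f\equiv f(U^{q^{nm}})\bmod\varpi$, and these series have no constant term. So \eqref{lim} improves to
\begin{equation}\label{strict}
(\rho y)^{(0)}-f(y^\sharp)\in(\varpi\m)^d .
\end{equation}

\emph{The Lubin--Tate side.} Within the orbit we may assume that $(H,\rho_H)$ is the pair built in the proof of Proposition \ref{exLT}, with $f=U$ and $\haut\rho_H=0$. The series $\varpi^{-1}\ell(\varpi T)$ has an integral inverse, so $H$ has no non-zero torsion point in $\varpi\m$. Integrating over $\pi^{-1}\O^n\setminus\O^n$ and using \eqref{strict}, we find that $I(x)$ is the sum of the valuations of the non-zero roots of $[\pi]_H=\pi T+\cdots$. By Weierstrass preparation, $I(x)=1$.

\smallskip
\emph{The Drinfeld side.} Within the orbit we may instead assume that $z$ is normalised and that $(G,\rho_G)$ is the pair built from it in Proposition \ref{exDr}. The points of $\XX(K)$ with a given $z$ form one $D^\times$-orbit. So, for normalised $z$, this assumption amounts to $\haut\rho_G=n(n-1)/2$. Let $\xi=\Pi^{-1}x$. We must show that $I(\xi)=q^{-n}$.

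Put $\gamma_j=v(z_{j+1}/z_j)$ and $u_j=\sum_{k\ge0}q^{-k-1}\gamma_{j+k}$, with indices modulo $n$. Then
$$
qu_j=\gamma_j+u_{j+1},\qquad 0<u_j\le v(\varpi),\qquad \sum_{j=0}^{n-1}u_j=\frac1{q-1}.
$$
We claim that a non-zero point $t$ of $G[\Pi]$ satisfies $v(t_j)=u_j$ for all $j$; this is a form of Raynaud's equations \cite{Ra}. By \eqref{Q} and the formula $\LL_j\circ\Pi=(z_{j+1}/z_j)\LL_{j+1}$, we have
$$
(\Pi_G)_j=\epsilon_jT_{j+1}+T_j^q+\varpi R_j(T),\qquad v(\epsilon_j)=\gamma_j ,
$$
with $R_j$ integral of order at least $2$. Give $T_i$ the weight $q^i$. Then $S_k$ is homogeneous of weight $q^k$, so $\zeta\in\mu_{q^n-1}$ acts on $G$ by $T_i\mapsto\zeta^{q^i}T_i$. Hence every monomial of $R_j$ has weight $q^{j+1}$ modulo $q^n-1$. By uniqueness of expansions in base $q$, repeated replacements $T_i^q\mapsto T_{i+1}$ turn such a monomial into $T_{j+1}$, and the step before the last is $T_j^q$. So its valuation is at least $qu_j$ when $v(T_i)=u_i$ for all $i$.

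Substitute $T_i=\theta_iY_i$, with $v(\theta_i)=u_i$, and divide the $j$-th equation by $\theta_j^q$. The equations $\Pi_G=0$ become integral and converge on the closed unit polydisc. They reduce to $Y_j^q+b_jY_{j+1}=0$ with all $b_j\ne0$. This system has invertible Jacobian and has a solution with no zero coordinate, which lifts by Hensel's lemma. The claim follows, since $\mu_{q^n-1}$ permutes the non-zero points of $G[\Pi]$ transitively.

By \eqref{strict} we get $v(f_j(\xi^\sharp))=u_j$. Put $w_j=q^{-j}u_j$ for $0\le j<n$. Then $w_j-w_{j+1}=q^{-j-1}\gamma_j$ and $q^nw_{n-1}>w_0$. For $i>j$ we have
$$
v(c_{ji})=\gamma_j+\dots+\gamma_{i-1}\ge q^j(w_j-w_i),
$$
with strict inequality if $\gamma_j>0$. The triangular shape of $f$ gives, by descending induction, $v(\xi_j)\ge w_j$, with equality if $\gamma_j>0$.

Cut $\{0,\dots,n-1\}$ into the blocks on which $v(z_j)$, or equivalently $w_j$, is constant. Then $v(\xi_j)=w_j$ at the last index of each block. An invertible $\O$-linear change of basis inside a block keeps $z$ normalised and preserves $\haut\rho_G$. So every primitive $\O$-linear combination of the $\xi_j$ in a block has valuation $w_j$. A non-primitive one has valuation at least $q^nw_{n-1}>w_0$. It follows that, for $a\in\O^n\setminus\pi\O^n$, we have $v(\sum a_i\xi_i)=w_j$, where $j$ is the last index for which $a_j$ is a unit. Therefore
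$$
I(\xi)=\sum_{j=0}^{n-1}(q-1)q^{j-n}w_j=(q-1)q^{-n}\sum_{j=0}^{n-1}u_j=q^{-n}.\qedhere
$$
\end{proof}

\begin{rema}
The standard $\Delta$ has height $\frac12n(n-1)$. Composing it with $\mathrm{diag}(\pi^{1-n},1,\dots,1)$ gives one of the height required in Proposition \ref{height}. With that choice, the bijection matches the parts of height zero of the two towers.

In \cite[\S11]{Far} the comparison is made for $F=\Qp$ by means of crystalline periods, and the condition on $\haut\Delta$ is printed with the opposite sign. The sign above can be checked at $H=\Hb$, $\rho_H=\mathrm{id}$. There $G=\O_D\otimes_{\O[\mu_{q^n-1}]}\Hb$, and $\rho_G^{-1}$ is $\mathrm{diag}(1,\Pi,\dots,\Pi^{n-1})$ followed by an automorphism of $\Hb^n$.
\end{rema}

\end{document}
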